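\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\diag}{diag}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\QQ}{\overline{\mathbb{Q}}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\title{A short proof of the subspace theorem for manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the subspace theorem for manifolds of Breuillard and de Saxc\'e, and of its strong parametric form, using only Schmidt's original theorem and Minkowski's theorems. Quantitative non-divergence is replaced by an elementary inequality exchanging a minimum with an average, and the slope formalism is not needed.
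\end{abstract}

\section*{Introduction}

Schmidt's \emph{subspace theorem} of 1972 (\cite{schmidt-nf}, \cite[Chapter VI, Theorem 1F]{schmidt-da}) is the following statement. If $\ell_1,\dots,\ell_k$, $k\geq 2$, are linearly independent linear forms on $\R^k$ with real algebraic coefficients, and if $\delta>0$, then the non-zero $\bx\in\Z^k$ with $\prod_j|\ell_j(\bx)|\leq\|\bx\|^{-\delta}$ lie in finitely many proper subspaces of $\Q^k$. In 1998, Kleinbock and Margulis \cite{km} settled Sprindzuk's conjecture, where algebraic numbers are replaced by the coordinates of a random point on an analytic manifold. Breuillard and de Saxc\'e \cite{bs} later found a single theorem containing both results. The purpose of this note is to give a simpler proof of it.

\bigskip

Let $U\subset\R^n$ be open and connected, let $\phi:U\to\GL_d(\R)$ be analytic, and let $\mu$ be the image of Lebesgue measure on $M=\phi(U)$. We write $L_1,\dots,L_d$ for the rows of a matrix $L$, viewed as linear forms, and $\|\cdot\|$ for the Euclidean norm.

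\begin{theorem}[Subspace theorem for manifolds {\cite[Theorem 1]{bs}}]\label{main}
Suppose that the Zariski closure of $M$ is defined over $\QQ$, meaning that the ideal of $M$ has generators with algebraic coefficients. Then one can find proper subspaces $V_1,\dots,V_r$ of $\Q^d$, with $r\leq 2^d\,d!$, having the following property. For $\mu$-almost every $L$ and every $\eps>0$, only finitely many $\bx\in\Z^d$ outside $V_1\cup\dots\cup V_r$ satisfy
\begin{equation}\label{total}
\prod_{i=1}^d|L_i(\bx)|\leq\|\bx\|^{-\eps}.
\end{equation}
\end{theorem}

We also prove the strong parametric version \cite[Theorem 3]{bs}, which is Theorem \ref{para} below. As in \cite{bs}, it suffices that the Pl\"ucker closure of $M$ be defined over $\QQ$, and $\mu$ may be any good measure. Our bound on $r$ implies the bound $(2d)^d$ announced without proof in \cite[\S1.3]{bs}. We do not discuss the extension to number fields sketched there.

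The proofs of Theorems \ref{main} and \ref{para} quote only Minkowski's two theorems and Schmidt's theorem as stated above. The latter is contained in the case where $M$ is a point, and is also an input of \cite{bs}. None of its refinements, such as \cite{vojta} or \cite{fw}, is used.

\bigskip

The argument of Breuillard and de Saxc\'e first builds a Harder--Narasimhan filtration, which predicts the shape of the lattice $a_tL\Z^d$ along a diagonal flow $(a_t)$. The prediction is checked for algebraic $L$ by induction along the filtration, with Schmidt's theorem applied in quotient spaces. A sufficiently generic algebraic point is then constructed in the Zariski closure of $M$. Finally the result is carried from that point to $\mu$-almost every point by the quantitative non-divergence theorem \cite{km,kleinbock}, of which a further refinement is required for Pl\"ucker closures.

Our proof needs no filtration built in advance, no algebraic point and no quoted non-divergence theorem. It follows a single number, the logarithm $m(g)$ of the least covolume of a subgroup of $g\Z^d$, all ranks taken together. It rests on two observations.

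The first is that it is enough to know that $\frac1t m(a_tL)$ \emph{converges} for every flow. The value of the limit and the exceptional subspaces then come from continuity in $t$. The second is that $m(a_tL)$ stays, in mean, within a bounded distance of the logarithm of the first minimum of one system of algebraic linear forms on the exterior algebra. This comes from a short stopping time argument (Proposition \ref{exchange}). For such a first minimum, convergence follows directly from Schmidt's theorem.

\bigskip

Several ideas are borrowed. The expansion rate is taken from \cite{bs}, and the remark that a supremum over $M$ only sees a linear span is from \cite{abrs,bs}. Stopping when a subgroup becomes critical, and continuing with the subgroups comparable to it, is Margulis's method \cite[\S4]{km}. Submodularity of the covolume \cite{stuhler,grayson} was applied to non-divergence by Eskin, Margulis and Mozes \cite{emm}, and de Saxc\'e \cite{saxce} reproved the Kleinbock--Margulis estimate with Harder--Narasimhan filtrations. Proposition \ref{exchange} asks for less than that estimate, namely a first moment instead of a tail bound. The continuity argument in \S\ref{proof-para} is familiar from the parametric geometry of numbers \cite{ss}. Lemmas \ref{geom}, \ref{arith} and \ref{remez} are known, and we include their proofs.

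Section \ref{sec-main} contains the proofs of Theorems \ref{main} and \ref{para}. Section \ref{sec-good} extends them to good measures.

\section{The main result}\label{sec-main}

\subsection{Dynamical formulation}

The group $\GL_d(\R)$ acts on $E=\bigoplus_{k=0}^d\wedge^k\R^d$. We declare the standard basis $(e_I)_{I\subset\{1,\dots,d\}}$ of $E$ orthonormal, and write $\bw_I$ for the coordinates of $\bw$ and $E_\Z$ for the set of integer points. The letters $V,W,X,Y$ denote subspaces of $\Q^d$, possibly zero. A subspace $V$ is represented by the wedge product $\bv\in E_\Z$ of a basis of $V\cap\Z^d$, with $\bv=1$ if $V=0$.

For each $I$, set
\[ Z_I=\{\bw\in E\ ;\ (L\bw)_I=0\text{ for all }L\in M\}.\]
The only arithmetic hypothesis we use is:
\begin{equation}\tag{P}\label{P}
\text{each $Z_I$ is cut out by linear forms with real algebraic coefficients.}
\end{equation}
It holds under the assumption of Theorem \ref{main}. Indeed, the complexification of $Z_I$ is the preimage of the ideal of $M$ under the linear map $\bw\mapsto(L\mapsto(L\bw)_I)$, which is defined over $\Q$. So it has equations over $\QQ$, and we take their real and imaginary parts.

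It also holds if the Pl\"ucker closure of $M$ is defined over $\QQ$ in the sense of \cite[\S1.8]{bs}. This means that the linear span of the matrices by which $M$ acts on $\bigoplus_{k\geq1}\wedge^k\R^d$ has a basis $(B_j)$ with algebraic entries. Then $Z_I$ is cut out by the forms $(B_j\bw)_I$ if $I\neq\emptyset$, and by $\bw_\emptyset$ otherwise.

For $A\in\R^d$ and $s\in\R$, write $A_I=\sum_{i\in I}A_i$ and $A-s=(A_i-s)_i$. The matrix $e^{tA}=\diag(e^{tA_1},\dots,e^{tA_d})$ multiplies $e_I$ by $e^{tA_I}$. The \emph{expansion rate} of $V$ is
\[ \tau_A(V)=\max\{A_I\ ;\ \bv\notin Z_I\},\]
so that $\tau_{A-s}(V)=\tau_A(V)-s\dim V$. Finally, $\lambda_1(g)\leq\dots\leq\lambda_d(g)$ denote the successive minima of the lattice $g\Z^d$.

\begin{theorem}[Strong parametric version]\label{para}
Assume \eqref{P} and let $A\in\R^d$. There are real numbers $\Lambda_1\leq\dots\leq\Lambda_d$ with the following properties.
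\begin{enumerate}
\item For $s\notin\{\Lambda_1,\dots,\Lambda_d\}$, the function $\tau_{A-s}$ has a unique minimizer $V_{A,s}$. Its dimension is the number of $k$ such that $\Lambda_k<s$.
\item For $\mu$-almost every $L$ we have
\[ \lim_{t\to+\infty}\frac1t\log\lambda_k(e^{tA}L)=\Lambda_k\qquad(1\leq k\leq d),\]
and, for every $s$ as above and all $t$ large enough in terms of $L$ and $s$, the vectors $\bx\in\Z^d$ with $\|e^{tA}L\bx\|\leq e^{st}$ span $V_{A,s}$.
\end{enumerate}
\end{theorem}

By the second property, the $V_{A,s}$ increase with $s$. So they form a flag independent of $L$, with one non-trivial member for each gap $\Lambda_k<\Lambda_{k+1}$, and the first $k$ minima are eventually attained in that member. Taking $s$ slightly below $\Lambda_k$ shows that, for large $t$, any $\bx$ with $\|e^{tA}L\bx\|\leq e^{t(\Lambda_k-\eps)}$ lies in the member of dimension $\#\{i\,;\,\Lambda_i<\Lambda_k\}$. This is the formulation of \cite[Theorem 3]{bs}.

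\subsection{Covolume and submodularity}

For $g\in\GL_d(\R)$, put
\[ f(g,V)=\log\|g\bv\|\qquad\text{and}\qquad m(g)=\min_V f(g,V).\]
When $g$ stays in a compact set, $f(g,V)=\log\|\bv\|+O(1)$. Hence only finitely many $V$ compete in this minimum, and in the similar minima below. In particular these minima are attained, and are continuous in $g$.

Call $L\in M$ \emph{generic} if $(L\bv)_I\neq0$ for all $V$ and $I$ such that $\bv\notin Z_I$. A non-zero analytic function on $U$ vanishes only on a null set, so $\mu$-almost every $L$ is generic. For generic $L$ and any $V$,
\begin{equation}\label{rate}
f(e^{tA}L,V)=t\,\tau_A(V)+O_{L,V}(1)\qquad(t\geq0).
\end{equation}

The first part of the next lemma is in \cite{stuhler,grayson}. The second is a form of Mahler's theorem on compound bodies \cite{mahler}.

\begin{lemma}[Geometry of numbers]\label{geom}
For all $g$, $V$ and $W$,
\begin{equation}\label{subm}
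f(g,V\cap W)+f(g,V+W)\leq f(g,V)+f(g,W).
\end{equation}
Moreover, with errors bounded in terms of $d$ only,
\begin{equation}\label{mink}
m(g)=\min_{\bw\in E_\Z\setminus\{0\}}\log\|g\bw\|+O(1)=\sum_{k=1}^d\min\{0,\log\lambda_k(g)\}+O(1).
\end{equation}
\end{lemma}

\begin{proof}
Let $\bu$ represent $V\cap W$. Completing a basis of $V\cap W\cap\Z^d$, represent $V$ and $W$ by $\bu\wedge\bv'$ and $\bu\wedge\bw'$. Then $\bu\wedge\bv'\wedge\bw'$ is a non-zero integer multiple of the representative of $V+W$. If $\pi$ is the orthogonal projection whose kernel is spanned by $g(V\cap W)$, then \eqref{subm} follows from Hadamard's inequality $\|\pi g\bv'\wedge\pi g\bw'\|\leq\|\pi g\bv'\|\,\|\pi g\bw'\|$, multiplied by $\|g\bu\|^2$.

Choose independent $\bx_k\in\Z^d$ with $\|g\bx_k\|=\lambda_k=\lambda_k(g)$, and put $\Pi=\prod_k\min\{1,\lambda_k\}$. Considering the span of the $\bx_k$ with $\lambda_k<1$ gives $\min_\bw\|g\bw\|\leq e^{m(g)}\leq\Pi$. Conversely, the minimum over $\bw$ is attained at a homogeneous element $\bw$. For some set of indices $J$, the product $\bw\wedge\bigwedge_{j\in J}\bx_j$ is a non-zero element of $\wedge^d\Z^d$, so $|\det g|\leq\|g\bw\|\prod_{j\in J}\lambda_j$. By Minkowski's second theorem, $\|g\bw\|\gg\prod_{j\notin J}\lambda_j\geq\Pi$.
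\end{proof}

\subsection{Algebraic linear forms}

Schmidt's theorem enters only through the next lemma. It is a weak form of the parametric subspace theorem \cite{fw}, proved by the usual device of a subspace of minimal dimension. We will not need the value of the limit.

\begin{lemma}[Convergence of the first minimum]\label{arith}
Let $\ell_1,\dots,\ell_q$ be linear forms on $\R^D$ with real algebraic coefficients and no common non-trivial zero, and let $c_1,\dots,c_q\in\R$. Set
\[ |\bw|_t=\max_j e^{c_jt}|\ell_j(\bw)|\qquad\text{and}\qquad\nu(t)=\min_{\bw\in\Z^D\setminus\{0\}}\log|\bw|_t.\]
Then $\nu(t)/t$ has a finite limit as $t\to+\infty$.
\end{lemma}

\begin{proof}
Order the forms so that $c_1\geq\dots\geq c_q$, and let $t\geq1$. We have $\log|\bw|_t=\log\|\bw\|+O(t)$, so $\nu(t)/t$ is bounded. Fix $\beta>\liminf\nu(t)/t$, and call $\bw\in\Z^D\setminus\{0\}$ a \emph{$t$-solution} if $|\bw|_t\leq e^{\beta t}$. Among the rational subspaces of $\R^D$ containing $t$-solutions for arbitrarily large $t$, choose one, $T$, of least dimension $k$.

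Let $J$ be the set of $j$ such that $\ell_j|_T$ is not in the span of the $\ell_i|_T$, $i<j$. The forms $\ell_j|_T$, $j\in J$, are a basis of $T^*$, and each $\ell_i|_T$ is a combination of those with $j\leq i$. Hence $|\bw|_t\ll\max_{j\in J}e^{c_jt}|\ell_j(\bw)|$ on $T$. Put $\gamma=\frac1k\sum_{j\in J}c_j$. The box in $T$ given by $|\ell_j|\leq e^{(\gamma-c_j)t}$, $j\in J$, has volume independent of $t$. So Minkowski's first theorem gives $\nu(t)\leq\gamma t+O(1)$ for all $t\geq1$.

Suppose that $\gamma>\beta$. Every $t$-solution satisfies
\[ \prod_{j\in J}|\ell_j(\bw)|\leq e^{-k(\gamma-\beta)t}\qquad\text{and}\qquad\log\|\bw\|\ll t.\]
If $k=1$, the first inequality has no solution in $T$ for large $t$, a contradiction. If $k\geq2$, write the $t$-solutions lying in $T$ in a basis of $T\cap\Z^D$. They all satisfy Schmidt's inequality for one fixed $\delta>0$, so they lie in finitely many proper rational subspaces of $T$. One of these contains $t$-solutions for arbitrarily large $t$, contrary to the choice of $T$.

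Therefore $\limsup\nu(t)/t\leq\gamma\leq\beta$, and we let $\beta$ decrease to the lower limit.
\end{proof}

\subsection{Non-divergence on average}\label{sec-average}

Cubes are half-open, with sides parallel to the axes, and $\av{h}{R}$ is the mean of a function $h$ over $R$. The next lemma also follows from \cite[Proposition 3.4]{km}. If $n=0$, a cube is a point and this subsection is trivial.

\begin{lemma}[Logarithms of analytic functions]\label{remez}
Let $\mathcal E$ be a finite-dimensional space of analytic functions on $U$. For every small enough cube $Q$ centered at a given $u_0\in U$, there is $C$ such that, for all cubes $R\subset Q$ and all non-zero $F\in\mathcal E$,
\[ \sup_R\log|F|\leq\av{\log|F|}{R}+C.\]
\end{lemma}

\begin{proof}
Fix a norm on $\mathcal E$. All constants below are independent of $F$ and $R$. By analyticity and finite dimension, there is $l\geq1$ such that no non-zero $F\in\mathcal E$ has all its derivatives of order at most $l$ vanishing at $u_0$. By compactness, $\max_{|\alpha|\leq l}|\partial^\alpha F(u)|\gg\|F\|$ for all $u$ near $u_0$.

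Let $R$ be a cube near $u_0$, of side $\rho\leq1$, and let $P$ be the Taylor polynomial of order $l$ of $F$ at a point $u\in R$. Rescaling $R$ to the unit cube, the equivalence of norms on polynomials of degree at most $l$ gives
\[ \sup_R|P|\asymp\max_{|\alpha|\leq l}\rho^{|\alpha|}|\partial^\alpha F(u)|\gg\rho^l\|F\|.\]
On the other hand $\sup_R|F-P|\ll\rho^{l+1}\|F\|$. So, if $Q$ is small enough,
\begin{equation}\label{jet}
\sup_R|F|\asymp\max_{|\alpha|\leq l}\rho^{|\alpha|}|\partial^\alpha F(u)|\qquad\text{whenever }u\in R\subset Q.
\end{equation}

Cut $R$ into $N^n$ equal cubes. By \eqref{jet}, $\rho\|\nabla F\|\ll\sup_R|F|$ on $R$. We can thus fix $N\geq2$ so that $|F|\geq\frac12\sup_R|F|$ throughout one of the pieces. By \eqref{jet} again, the supremum of $|F|$ on each piece is at least $c\sup_R|F|$, for a constant $c\in(0,1)$. Remove the first piece, and repeat the operation in each of the others. After $j$ rounds, a proportion $(1-N^{-n})^j$ of $R$ remains, and $|F|\geq\frac12c^j\sup_R|F|$ on the pieces removed in the next round. We may therefore take $C=\sum_{j\geq0}(1-N^{-n})^j\log(2c^{-j})$.
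\end{proof}

The functions $u\mapsto\|a\phi(u)\bv\|^2$, for all $a\in\GL_d(\R)$ and all $V$, lie in the finite-dimensional space spanned by $1$ and the products of two minors of $\phi$. Let $Q$ and $C$ be given by Lemma \ref{remez} for this space, with $\overline Q\subset U$, and put $K=2^nC$. Given $a$, we abbreviate
\[ f_u(V)=f(a\phi(u),V)\qquad\text{and}\qquad f_R(V)=\av{f_u(V)}{R}.\]
The \emph{dyadic cubes} are those obtained from $Q$ by repeatedly cutting a cube into $2^n$ equal children. If $S$ is dyadic, then
\begin{equation}\label{osc}
\sup_{u\in S}f_u(V)\leq f_R(V)+K\qquad\text{when $R$ is $S$ or a child of $S$.}
\end{equation}
Indeed, the function $\sup_{u'\in S}f_{u'}(V)-f_u(V)$ is non-negative on $S$ with mean at most $C$, so its mean on a child is at most $2^nC$.

We come to the main step. Note that $K$ does not depend on $a$.

\begin{proposition}[Exchanging minimum and average]\label{exchange}
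For every $a\in\GL_d(\R)$,
\[ \av{\min_Vf_u(V)}{Q}\geq\min_Vf_Q(V)-(4d-3)K.\]
\end{proposition}

\begin{proof}
For $X\subsetneq Y$, let $m_u[X,Y]$ and $m_R[X,Y]$ be the minima of $f_u(V)$ and of $f_R(V)$ over $X\subset V\subset Y$. We show by induction on $k=\dim Y-\dim X$ that, for every dyadic cube $R$,
\begin{equation}\label{ind}
\av{m_u[X,Y]}{R}\geq m_R[X,Y]-(4k-3)K.
\end{equation}
Fix $X,Y$ and write simply $m_u$ and $m_R$. Say that a dyadic cube $S$ \emph{splits} if $m_S=f_S(W)$ for some $W$ with $X\subsetneq W\subsetneq Y$. When $k=1$ no cube splits, so what follows includes the base case.

Suppose that $S$ splits, with minimizer $W$. By \eqref{subm},
\[ m_u\geq m_u[X,W]+m_u[W,Y]-f_u(W).\]
Average this over $S$. Since $m_S[X,W]=m_S[W,Y]=f_S(W)=m_S$, the induction hypothesis gives
\begin{equation}\label{split}
\av{m_u}{S}\geq m_S-(4k-6)K.
\end{equation}

We may thus assume that $R$ does not split. Subdivide $R$ repeatedly, stopping at every cube that splits. We compare $m_u$ with
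\[ b(u)=\min\{f_u(X),f_u(Y)\}.\]
If we stop at $S$, then its parent $S'$ does not split. Using \eqref{osc} twice,
\[ m_S\geq m_{S'}-K=\min\{f_{S'}(X),f_{S'}(Y)\}-K\geq\sup_{S'}b-2K.\]
Together with \eqref{split}, this yields $\av{m_u}{S}\geq\av{b}{S}-(4k-4)K$. If $u\in R$ lies in no stopping cube, then $f_S(V)\geq\min\{f_S(X),f_S(Y)\}$ for every $V$ between $X$ and $Y$ and every dyadic $S\subset R$ containing $u$. Letting $S$ shrink to $u$, we find $m_u=b(u)$. As the stopping cubes are disjoint, it follows that
\[ \av{m_u}{R}\geq\av{b}{R}-(4k-4)K.\]

Finally, by \eqref{osc}, each function $h_V(u)=f_R(V)+K-f_u(V)$ is non-negative on $R$, with mean $K$. Hence $b\geq m_R+K-h_X-h_Y$ on $R$, and $\av{b}{R}\geq m_R-K$. This proves \eqref{ind}. The proposition is the case $X=0$, $Y=\Q^d$, $R=Q$.
\end{proof}

\subsection{Proof of Theorem \ref{para}}\label{proof-para}

\noindent\underline{First step:} \emph{for each $A\in\R^d$, the ratio $m(e^{tA}L)/t$ converges for $\mu$-almost every $L$.}

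\smallskip

Countably many cubes $Q$ as in \S\ref{sec-average} cover $U$, so we work in one of them. By \eqref{P}, each $Z_I$ is cut out by a finite set $\mathcal L_I$ of real algebraic linear forms. These have no common non-trivial zero, because $L$ is invertible on $E$. So Lemma \ref{arith} applies to
\[ |\bw|_t=\max_I\max_{\ell\in\mathcal L_I}e^{tA_I}|\ell(\bw)|,\qquad\nu(t)=\min_{\bw\in E_\Z\setminus\{0\}}\log|\bw|_t.\]
By analytic continuation, the seminorm $\sup_{u\in Q}|(\phi(u)\bw)_I|$ on $E$ has kernel $Z_I$. It is therefore equivalent to $\max_{\ell\in\mathcal L_I}|\ell(\bw)|$. Hence, uniformly in $t$ and $\bw$,
\begin{equation}\label{norms}
\sup_{u\in Q}\|e^{tA}\phi(u)\bw\|\asymp|\bw|_t.
\end{equation}

Take $a=e^{tA}$. By \eqref{osc} and \eqref{norms}, $f_Q(V)\geq\nu(t)-O(1)$ for every $V$. So there is $C_1$, independent of $t$, such that
\[ \av{m(e^{tA}\phi(u))}{Q}\geq\nu(t)-C_1\qquad\text{and}\qquad\sup_{u\in Q}m(e^{tA}\phi(u))\leq\nu(t)+C_1.\]
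The first inequality is Proposition \ref{exchange}, and the second comes from \eqref{mink} and \eqref{norms}.

Thus $H_t(u)=\nu(t)+C_1-m(e^{tA}\phi(u))$ is non-negative on $Q$, with mean at most $2C_1$. The series $\sum_jH_{j^2}/j^2$ is then integrable, so its terms tend to $0$ almost everywhere. By Lemma \ref{arith}, $m(e^{tA}\phi(u))/t$ converges along the squares $t=j^2$ for almost every $u\in Q$. Since $t\mapsto m(e^{tA}L)$ is Lipschitz, with constant $\sum_i|A_i|$, it converges as $t\to+\infty$.

\bigskip

\noindent\underline{Second step:} \emph{the successive minima have exponents.}

\smallskip

Fix $A$. By the first step, $\mu$-almost every $L$ is generic and such that $m(e^{t(A-s)}L)/t$ converges for all $s\in\Q$. Fix such an $L$. The vector $(\frac1t\log\lambda_k(e^{tA}L))_k$ is bounded for $t\geq1$. By \eqref{mink}, any of its limit points $(\Lambda_k)_k$ satisfies
\begin{equation}\label{p}
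\lim_{t\to+\infty}\frac1t\,m(e^{t(A-s)}L)=p(s),\qquad\text{where }p(s)=\sum_{k=1}^d\min\{0,\Lambda_k-s\},
\end{equation}
for all rational $s$. The continuous function $p$ determines $\Lambda_1\leq\dots\leq\Lambda_d$ through its changes of slope. So the limit point is unique and the vector converges. By \eqref{mink} again, \eqref{p} then holds for all real $s$. As $m(g)\leq f(g,W)$, we deduce from \eqref{rate} that
\begin{equation}\label{above}
\tau_A(W)-s\dim W\geq p(s)\qquad\text{for all $W$ and all $s\in\R$.}
\end{equation}

\medskip

\noindent\underline{Third step:} \emph{the short vectors span the unique minimizer of $\tau_{A-s}$.}

\smallskip

Fix $s\notin\{\Lambda_1,\dots,\Lambda_d\}$, and put $g_t=e^{t(A-s)}L$ and $k=\#\{i\,;\,\Lambda_i<s\}=-p'(s)$. Let $V(t)$ be the span of the $\bx\in\Z^d$ with $\|g_t\bx\|\leq1$. There is $\delta>0$ such that, for large $t$, the first $k$ minima of $g_t\Z^d$ are at most $e^{-\delta t}$ and the others exceed $1$. So $V(t)$ has dimension $k$, and has a basis of integer vectors with $\|g_t\bx\|\leq e^{-\delta t}$. These vectors still belong to $V(t')$ for $t'$ close to $t$. Hence $V(t)$ is locally constant, and so equal to a fixed subspace $V$, for large $t$.

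By Hadamard's inequality,
\[ f(g_t,V)\leq\sum_{i\leq k}\log\lambda_i(g_t)=t\,p(s)+o(t).\]
In view of \eqref{rate} and \eqref{above}, $V$ minimizes $\tau_{A-s}$, and the minimum is $p(s)$.

Let $W$ be any minimizer. The affine function of $s$ in \eqref{above} touches $p$ at our point $s$, where $p$ is differentiable, so $\dim W=k$. For every $\bx\in\Z^d\setminus W$,
\[ m(g_t)\leq f(g_t,W+\Q\bx)\leq f(g_t,W)+\log\|g_t\bx\|.\]
Both $m(g_t)$ and $f(g_t,W)$ are $t\,p(s)+o(t)$. So for large $t$, all integer vectors with $\|g_t\bx\|\leq e^{-\delta t}$ lie in $W$. Thus $V\subset W$, and $W=V$.

We have shown that $V$ is the unique minimizer of $\tau_{A-s}$, and that $p(s)=\min\tau_{A-s}$ for all but finitely many $s$. In particular $p$, and hence the $\Lambda_k$, do not depend on $L$. \qed

\begin{remark}
The points $(\dim V_{A,s},\tau_A(V_{A,s}))$ are the vertices of the lower convex hull of all the points $(\dim V,\tau_A(V))$. So the flag just obtained is the Harder--Narasimhan filtration of \cite{bs}, and the $\Lambda_k$ are its slopes. Both depend on $M$ only through the integer polynomials $L\mapsto(L\bv)_I$ that vanish on it, hence only through its rational Zariski closure.
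\end{remark}

\subsection{The subspace theorem}

\begin{proof}[Proof of Theorem \ref{main}]
We only assume \eqref{P}. Let $\mathcal V$ be the set of proper subspaces of $\Q^d$ that are the unique minimizer of $\tau_A$ for some $A\in\R^d$.

To count them, fix a generic $L$. Then $\bv\notin Z_I$ exactly when the forms $L_i$, $i\in I$, restrict to a basis of the dual of $V\otimes\R$. Given an ordering $\sigma$ of $\{1,\dots,d\}$, let $J_\sigma(V)$ index the basis obtained by keeping each restricted form that is not in the span of the earlier ones. No other basis has more indices in any initial segment of $\sigma$. So if the $A_i$ are non-increasing along $\sigma$, then $\tau_A(V)=A_{J_\sigma(V)}$ for all $V$. A unique minimizer $V$ of $\tau_A$ is therefore determined by the pair $(\sigma,J_\sigma(V))$, and $|\mathcal V|\leq 2^d\,d!$.

Now let $L$ satisfy the conclusion of Theorem \ref{para} for all $A\in\Q^d$, as $\mu$-almost every $L$ does. Suppose that, for some $\eps>0$, inequality \eqref{total} has infinitely many distinct solutions $\bx_j$ lying in no member of $\mathcal V$. Put $t_j=\log\|\bx_j\|$. After passing to a subsequence,
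\[ \frac1{t_j}\log|L_i(\bx_j)|\longrightarrow\xi_i\in[-\infty,1],\qquad\text{with }\sum_i\xi_i\leq-\eps.\]
Choose $A\in\Q^d$ with $\sum_iA_i=0$ and $A_i+\xi_i<0$ for all $i$. Then choose $s<0$, larger than every $A_i+\xi_i$ and distinct from the $\Lambda_k$. For large $j$ we have $\|e^{t_jA}L\bx_j\|\leq e^{st_j}$, so $\bx_j\in V_{A,s}$. But $\tau_{A-s}(\Q^d)=-sd>0=\tau_{A-s}(0)$, so $V_{A,s}$ is proper and belongs to $\mathcal V$. This is a contradiction.
\end{proof}

\section{More general measures}\label{sec-good}

Let $\mu$ now be a locally finite Borel measure on $\GL_d(\R)$, and let $M$ be its support. Balls are Euclidean and centered on $M$. If $\mu$ is \emph{good} in the sense of \cite[\S1.9]{bs}, then $\mu$-almost every $L$ has the two properties below.
\begin{enumerate}
\item[(a)] There are $C,\alpha>0$ and a ball around $L$ on which $\mu$ is doubling, and in which every ball $B$ satisfies
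\[ \mu\Big(\Big\{g\in B\ ;\ \|ag\bv\|\leq\eta\sup_{g'\in B\cap M}\|ag'\bv\|\Big\}\Big)\leq C\eta^\alpha\mu(B)\]
for all $a\in\GL_d(\R)$, all $V$ and all $\eta>0$.
\item[(b)] If $g\mapsto(g\bw)_I$ vanishes on a neighborhood of $L$ in $M$, then $\bw\in Z_I$.
\end{enumerate}
The second holds because such a neighborhood has the same Pl\"ucker closure as $M$.

\begin{proposition}[Good measures]
Theorems \ref{main} and \ref{para} hold for every good measure whose support satisfies \eqref{P}.
\end{proposition}

\begin{proof}
We take $\phi$ to be the inclusion of $M$, and compute means with respect to $\mu$. By \cite[Theorem 2.1]{krs}, any subset $M$ of a Euclidean space has nested countable Borel partitions in which each cell of generation $j$ lies between $M\cap B(z,4^{-j}/6)$ and $M\cap B(z,2\cdot4^{-j})$, for some $z\in M$. These cells replace the dyadic cubes. For $Q$ we take a sufficiently small cell containing a point where (a) holds. Countably many such $Q$ cover almost all of $M$. Analyticity was used in three places, which we check in turn.

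The first is \eqref{osc}. Let $B$ be the outer ball of a cell $S\subset Q$. Integrating (a) shows that the non-negative function $\sup_{u'\in B\cap M}f_{u'}(V)-f_u(V)$ has mean at most $C/\alpha$ on $B$. By doubling, $\mu(B)\ll\mu(R)$ when $R$ is $S$ or a child of $S$. This gives \eqref{osc}.

The second is that $\sup_{L\in Q}|(L\bw)_I|$ has kernel $Z_I$. The cell $Q$ contains a non-empty open subset of $M$. This subset has positive measure, so it contains a point where (b) holds.

The third is that almost every $L\in Q$ is generic. Let $\bv\notin Z_I$, and let $A$ be the indicator vector of $I$. As $t\to+\infty$, the quantity $e^{-tA_I}\|e^{tA}L\bv\|$ decreases to $|(L\bv)_I|$. By \eqref{osc} and monotone convergence,
\[ \av{\log|(L\bv)_I|}{Q}\geq\sup_{L\in Q}\log|(L\bv)_I|-K>-\infty.\]
So $(L\bv)_I\neq0$ almost everywhere on $Q$. The rest of Section \ref{sec-main} applies unchanged.
\end{proof}

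\end{document}
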